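\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\gn}{G_{\rm N}}
\newcommand{\XB}{X_{\rm B}}

\title{\bf On the mass and maximum compactness of bootstrapped Newtonian sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive exact results for static isotropic sources in bootstrapped Newtonian gravity.
The proper mass is smaller than the ADM mass for all sources if and only if the one-loop
matter coupling satisfies $q_\rho\ge 11/24$.
The shallowest potential inside a uniform source of given ADM mass and radius decreases
strictly with $q_\rho$, although earlier approximations found no dependence.
Contrary to previous claims, the theory also has a Buchdahl limit: $\gn M/R<23.3$ for any
equation of state and any $q_\rho\ge0$.
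Among non-increasing density profiles, the uniform one reaches the largest compactness,
which lies between $10$ and $13$ for $q_\rho=1$.
\par\medskip\noindent
\textit{PACS - 04.40.Dg, 04.50.Kd, 04.70.-s}
\end{abstract}

\section{Introduction and motivation}
\label{S:intro}

General relativity does not allow a static fluid ball with isotropic pressure and
non-increasing density to approach its own gravitational radius~\cite{buchdahl}.
A regular matter core inside a black hole therefore calls for different matter or
different gravity.
Bootstrapped Newtonian gravity~\cite{corp,BootN,stars} explores the second option by adding
the leading non-linear terms to the Poisson equation and treating the resulting equation
as exact.
A source of radius $R$ then has a proper mass $M_0$, given by the integral of its density,
and a distinct Arnowitt-Deser-Misner (ADM) mass $M$, which governs the outer potential and
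defines the compactness
\begin{equation}
X=\frac{\gn\,M}{R}\ .
\end{equation}

Casadio, Micu and Mureika~\cite{mass} asked how uniform sources respond to the one-loop
matter coupling $q_\rho$.
With a quadratic approximation of the potential for moderate $X$ and a linear one for
$X\gg1$, they found that the potential is fixed by $M$ and $R$ alone, whereas $M-M_0$
changes sign at a critical coupling, which they estimated.
The quadratic approximation was later applied to general density profiles by means of a
canonical field~\cite{quantum,canonical}, and polytropes were studied numerically and with
Gaussian profiles~\cite{poly}.
The regime $X\gg1$ rests on the conclusion of Ref.~\cite{stars} that equilibrium is
possible at arbitrarily large compactness, and the absence of a Buchdahl limit is still
presented as a distinctive property of the theory~\cite{stability,tov}.

We shall here replace these approximations with identities and inequalities for the exact
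solutions.
They give the sharp critical coupling for arbitrary density profiles and show that the inner
potential does depend on $q_\rho$.
They also show that the compactness is bounded, so that the asymptotic regime $X\to\infty$
of Refs.~\cite{stars,mass} contains no solutions.

With the speed of light and the gravitational self-coupling $q_V$ set to one, the Lagrangian
of Ref.~\cite{mass} for the potential $V=V(r)$ is
\begin{equation}
L[V]=-4\pi\int_0^\infty r^2\,\d r
\left[\frac{(1-4V)\,(V')^2}{8\pi\gn}+V\,(1-2\,q\,V)\,(\rho+p)\right],
\end{equation}
where $q\equiv q_\rho\ge0$ and a prime stands for $\d/\d r$.
In terms of
\begin{equation}
w\equiv1-4V\ ,\qquad g\equiv1-4\,q\,V\ ,
\end{equation}
the field equation is
\begin{equation}
\triangle V\equiv r^{-2}\,(r^2V')'=4\pi\gn\,\frac{g}{w}\,(\rho+p)+\frac{2\,(V')^2}{w}\ ,
\label{EOM}
\end{equation}
and hydrostatic equilibrium requires
\begin{equation}
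p'=-V'\,(\rho+p)\ .
\label{eqP}
\end{equation}
The vacuum solution with ADM mass $M>0$ is~\cite{BootN}
\begin{equation}
V_{\rm out}=\frac14\left[1-\left(1+\frac{6\,\gn M}{r}\right)^{2/3}\right].
\label{Vout}
\end{equation}

\section{Interior solutions}
\label{S:int}

By a \emph{source} we mean a solution of Eqs.~\eqref{EOM} and~\eqref{eqP} with a bounded,
piecewise continuous density $\rho\ge0$ and a continuous pressure $p\ge0$, both vanishing for
$r>R$, and with a continuously differentiable potential $V<0$ equal to $V_{\rm out}$ for
$r\ge R$.
No equation of state is assumed.
The boundary conditions are thus $p(R)=0$ and
\begin{equation}
V'(0)=0\ ,\qquad
w(R)=(1+6X)^{2/3}\ ,\qquad
R\,V'(R)=\frac{X}{(1+6X)^{1/3}}\ .
\label{bc}
\end{equation}
We write $V_0=V(0)$, $V_R=V(R)$ and $M_0=4\pi\int_0^R r^2\rho\,\d r$.

The canonical potential of Refs.~\cite{quantum,canonical} is, up to normalisation,
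$\psi=(1-w^{3/2})/6$.
Setting
\begin{equation}
v\equiv r\,V'\ ,\qquad m\equiv r^2\,\psi'=r\,\sqrt w\,v\ ,
\end{equation}
one can rewrite Eq.~\eqref{EOM} as
\begin{equation}
m'=4\pi\gn\,r^2\,\frac{g}{\sqrt w}\,(\rho+p)\ .
\label{eqm}
\end{equation}
Outside the source, $\psi=-\gn M/r$ and $m=\gn M$.
Eq.~\eqref{eqm} implies that $m\ge0$ and that $v=O(r^2)$ near the centre.
Moreover, $(r\psi)''=m'/r\ge0$ and $(r\psi)'=0$ for $r\ge R$.
Hence $(r\psi)'\le0$ everywhere, which gives
\begin{equation}
0\le v\le v_{\rm out}(V)\equiv\frac{w-w^{-1/2}}{6}\le\frac{w-1}{4}=|V|\ ,
\label{vbound}
\end{equation}
with $v=v_{\rm out}$ for $r\ge R$.

A second useful form of Eq.~\eqref{eqm} is
\begin{equation}
\triangle\psi=\sigma\,f(V)\ ,\qquad
f\equiv\frac{g\,e^{-V}}{\sqrt w}\ ,
\label{eqpsi}
\end{equation}
with $\sigma=4\pi\gn\,(\rho+p)\,e^V$.
Eq.~\eqref{eqP} yields $\d\sigma=4\pi\gn\,e^V\d\rho$, so that $\sigma$ is non-increasing
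whenever $\rho$ is.
Inside a uniform source it is the constant
\begin{equation}
\sigma=\frac{3\,\gn M_0}{R^3}\,e^{V_R}\ .
\label{sigma0}
\end{equation}

We can now list all uniform sources.
A constant $\sigma>0$ only sets the unit of length, and for each $V_0<0$ the Volterra equation
\begin{equation}
\psi(r)=\psi(0)+\sigma\int_0^r s\left(1-\frac sr\right)f(V(s))\,\d s
\label{volterra}
\end{equation}
has a unique solution, which is increasing and depends continuously on $V_0$.
Since $f$ has a positive minimum on $[V_0,0]$, this solution reaches $V=0$ at a finite radius.
The function $(r\psi)'$ is negative at the centre, positive at that radius, and has derivative
$r\sigma f>0$.
It therefore has exactly one zero $r=R$, which is simple, and the matching conditions hold
precisely there, with $X=-\psi(R)$.

Up to scale, uniform sources thus form a single family with a continuous compactness $X(V_0)$.
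Since $V_0<V_R<0$, we have $X\to0$ for $V_0\to0$.
Among the uniform sources with given $M$ and $R$, if there are any, one must then have the
largest $V_0$, or equivalently the smallest $p(0)/\rho=e^{V_R-V_0}-1$.
We call it the \emph{principal} solution.

\subsection{Proper mass and ADM mass}

The two masses of an arbitrary source are related by a non-linear version of the classical
virial theorem~\cite{chandra}.
Consider
\begin{equation}
\Lambda(r)=\frac{m\,\sqrt w}{g}-\frac{m^2}{6\,g\,r}-\frac{4\pi\gn}{3}\,r^3p
-4\pi\gn\int_0^r s^2\rho(s)\,\d s\ ,
\end{equation}
which vanishes at the centre and tends to $\gn(M-M_0)$ at infinity.
When we differentiate it using Eqs.~\eqref{eqP} and~\eqref{eqm}, the matter terms add up to
\begin{equation}
4\pi\gn\,r^2\left[(\rho+p)-\frac v3\,(\rho+p)-p+\frac v3\,(\rho+p)-\rho\right]=0\ .
\end{equation}
The remaining terms give the exact relation
\begin{equation}
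\gn\,(M-M_0)=\int_0^\infty\frac{w\,v^2}{g}\,K\,\d r\ ,
\qquad
K=\frac16+\frac{4\,q}{g}-\frac2w-\frac{2\,q\,v}{3\,g}\ .
\label{virial}
\end{equation}
Eq.~\eqref{vbound} implies $0\le4\,q\,v\le g-1$, and therefore
\begin{equation}
\frac{24\,q-11+4\,(1+12\,q)\,|V|}{6\,g\,w}\le K\le\frac{1+24\,q}{6}-\frac2w\ .
\end{equation}
The lower bound is positive for $q\ge11/24$.
The upper bound is negative wherever $w<12/(1+24\,q)$, and $w$ is largest at the centre.
We conclude that, \emph{for every density profile},
\begin{align}
M_0<M\qquad&\text{if}\quad q\ge\frac{11}{24}\ ,
\label{crit1}\\
M_0>M\qquad&\text{if}\quad q<\frac{11}{24}\quad\text{and}\quad
|V_0|\le\frac{11-24\,q}{4\,(1+24\,q)}\ .
\label{crit2}
\end{align}
Sources with arbitrarily small $|V_0|$ were constructed above, so the threshold $11/24$ is sharp.

\subsection{Dependence on the matter coupling}
\label{S:coupling}

Different sources can be ordered by the following comparison principle, which is proved in
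Appendix~\ref{A:comparison}.

\medskip\noindent
\emph{Fix $q$, $M$ and $R$.
Let $\bar V<0$ satisfy the conditions~\eqref{bc} and solve Eq.~\eqref{eqpsi} on $[0,R]$ with
$\sigma$ replaced by a bounded, piecewise continuous and non-increasing function
$\bar\sigma(r)\ge0$.
Then a uniform source with the same $q$, $M$ and $R$ exists, and the principal solution
satisfies $V\ge\bar V$.
If $\bar\sigma$ is strictly decreasing, then $V>\bar V$ for $0\le r<R$ and
$\sigma>\bar\sigma(R^-)$.}
\medskip

A first consequence is that any compactness reached with a non-increasing density is also
reached with a uniform density.

Next, let $0\le q_1<q_2$ and let $V^{(2)}$ be a principal solution for the coupling $q_2$.
This potential also solves Eq.~\eqref{eqpsi} for the coupling $q_1$, with the strictly
decreasing function
\begin{equation}
\bar\sigma(r)=\sigma^{(2)}\,\frac{1-4\,q_2\,V^{(2)}(r)}{1-4\,q_1\,V^{(2)}(r)}\ .
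\end{equation}
Hence \emph{a principal solution with the same $M$ and $R$ exists for $q_1$, and}
\begin{equation}
V^{(2)}(r)<V^{(1)}(r)\quad\text{for }0\le r<R\ ,
\qquad
\frac{M_0^{(2)}}{M_0^{(1)}}<\frac{1-4\,q_1V_R}{1-4\,q_2V_R}<1\ ,
\label{mono}
\end{equation}
where we used Eq.~\eqref{sigma0}.
A stronger coupling thus deepens the potential at every interior point and lowers the proper mass.
In particular, for each $X$ there is at most one coupling at which the principal solution has
$M_0=M$, and Eq.~\eqref{crit1} places it below $11/24$.

\subsection{Small compactness}

The size of these effects can be computed for $X\ll1$.
With $x=r/R$, a uniform source obeys
\begin{equation}
\frac{m}{\gn M}=\frac{\int_0^x y^2f\,\d y}{\int_0^1 y^2f\,\d y}\ ,
\qquad
\psi=-X-X\int_x^1\frac{m}{\gn M}\,\frac{\d y}{y^2}\ ,
\qquad
\frac{M}{M_0}=3\,e^{V_R}\int_0^1y^2f\,\d y\ ,
\label{iter}
\end{equation}
where $f=1-(4\,q-1)\,\psi+O(\psi^2)$.
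By continuity of $X(V_0)$, the principal solution has $V_0\to0$ for $X\to0$.
Then $f\to1$ uniformly, and Eq.~\eqref{iter} gives first $\psi=O(X)$ and then
$\psi=-X\,(3-x^2)/2+O(X^2)$.
Substituting once more, we obtain
\begin{equation}
\frac{m}{\gn M}=x^3\left[1+\frac{3}{10}\,(4\,q-1)\,X\,(1-x^2)+O(X^2)\right].
\end{equation}
Since $V=\psi+\psi^2+O(\psi^3)$, the potential and the mass ratio are
\begin{align}
V&=-\frac X2\,(3-x^2)+\frac{X^2}{4}\,(3-x^2)^2-\frac{3\,(4\,q-1)}{40}\,X^2\,(1-x^2)^2+O(X^3)\ ,
\label{Vsmall}\\
\frac{M_0}{M}&=1-\frac{24\,q-11}{5}\,X+O(X^2)\ .
\label{Msmall}
\end{align}

The coupling therefore enters the potential at the first post-Newtonian order.
The term containing $q$ vanishes at the surface together with its derivative, and cannot be
captured by a quadratic ansatz whose two coefficients are fixed by the matching conditions.
The mass ratio of Ref.~\cite{mass} expands as $1-(6\,q-7/2)\,X$, which would put the
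threshold at $7/12$.
Eq.~\eqref{Msmall} instead confirms the value $11/24$, independently of Eq.~\eqref{virial}.

\subsection{Large compactness}
\label{S:large}

We now return to arbitrary sources and look for a region that their scale-invariant variables
cannot leave, a strategy used in general relativity in Refs.~\cite{bondi,stalker}.
Let a dot stand for $r\,\d/\d r$ and define
\begin{equation}
D=4\pi\gn\,r^2\,\frac gw\,(\rho+p)\ ,\qquad
P=4\pi\gn\,r^2\,\frac gw\,p\ ,\qquad
E=P+\frac{v^2}{2}\ .
\label{DPE}
\end{equation}
Eqs.~\eqref{EOM} and~\eqref{eqP} give
\begin{equation}
\dot v=D-v+\frac{2\,v^2}{w}\ ,\qquad
\dot P\le2\,P-v\,D+\frac{4\,v\,P}{w}\ ,\qquad
D\ge P\ge0\ ,
\label{sys}
\end{equation}
where we dropped the term $-4\,q\,v\,P/g\le0$ from $\dot P$.
The density cancels in the derivative of $E$,
\begin{equation}
\dot E\le2\,E-2\,v^2+\frac{4\,v\,E}{w}\ .
\label{Edot}
\end{equation}

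Suppose that $w(R)\ge27$.
Then $w\ge27$ throughout the source and
\begin{equation}
E(R)=\frac{v_{\rm out}^2(V_R)}{2}\ge\frac{(27-27^{-1/2})^2}{72}>9.98\ .
\label{ER}
\end{equation}
Since $E(0)=0$, there is a first radius $r_1<R$ at which $E=9.96$.
On $[0,r_1]$ we have $v<5$, and the function $h(v)=3\,v-v^2/18$ is increasing in this range.
Combining Eq.~\eqref{Edot} with $\dot v\ge E-v^2/2-v+2v^2/w$, we find that $H=E-h(v)$ satisfies
\begin{equation}
\dot H\le\left(-1+\frac v9+\frac{4\,v}{w}\right)H
-\left(\frac29-\frac6w\right)v^2-\frac{5\,v^3}{81}\ .
\label{Hdot}
\end{equation}
The last two terms are non-positive for $w\ge27$.
The function
\begin{equation}
r\,H\,\exp\left[-\int_0^r\left(\frac v9+\frac{4\,v}{w}\right)\frac{\d s}{s}\right]
\label{factor}
\end{equation}
is therefore non-increasing.
It vanishes at the centre, so that $H\le0$ on $[0,r_1]$.
Because $h(3.55)<9.96$, this forces $v(r_1)>3.55$.
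At $r_1$, the right-hand side of Eq.~\eqref{Edot} is then at most
\begin{equation}
19.92+1.48\,v-2\,v^2<0\ .
\end{equation}
Thus $E$ decreases near $r_1$, which contradicts the definition of $r_1$.
We have proved that $w(R)<27$, that is, \emph{every source, for every $q\ge0$, satisfies}
\begin{equation}
X<\frac{81\sqrt3-1}{6}\simeq23.22\ .
\label{universal}
\end{equation}

The argument also covers variants of the theory~\cite{canonical,tov} in which $\rho+p$ is
replaced by $\rho+q_p\,p$ in Eq.~\eqref{EOM}.
In that case we define $D$ with $\rho+q_p\,p$ and $P$ with $q_p\,p$.
For $q_p\ge1$, which includes the combination $\rho+3\,p$, the relations~\eqref{sys} are unchanged.
For $0<q_p<1$, they hold after $v$, $D$, $P$ and $w$ are all multiplied by $q_p$, and so does
the lower bound in Eq.~\eqref{ER}.
Hence
\begin{equation}
(1+6X)^{2/3}<\frac{27}{\min(1,q_p)}\ .
\label{qp}
\end{equation}
Adding the term $-4\pi\gn\,r\,\rho\,p$ of Ref.~\cite{tov} to the right-hand side of
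Eq.~\eqref{eqP} only lowers $\dot P$, and leaves the bound intact.

More can be said about uniform sources.
For $V_0\to-\infty$, their central region approaches the Newtonian isothermal sphere and
inherits its oscillations.
We show in Appendix~\ref{A:spiral} that \emph{for every $q\ge0$ there is $X_*>0$ such that
$X(V_0)\to X_*$ for $V_0\to-\infty$, while $X(V_0)-X_*$ changes sign infinitely many times}.

This has two consequences.
First, infinitely many uniform sources share the same $M$ and $R$ when $X=X_*$.
Their proper masses are all different, since $M$, $R$ and $M_0$ fix both Eq.~\eqref{eqpsi} and
its Cauchy data at $r=R$.
Second, the continuous function $X(V_0)$ exceeds both of its limits, $0$ and $X_*$, and so
attains a maximum $\XB(q)$ at a finite $V_0$.
Together with Section~\ref{S:coupling}, this shows that \emph{sources with non-increasing
density exist if and only if}
\begin{equation}
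0<X\le\XB(q)\ ,
\label{sharp}
\end{equation}
\emph{where $\XB$ is non-increasing in $q$ and is attained by a uniform source with finite pressure}.
For the standard value $q=1$, we prove in Appendix~\ref{A:estimates} that
\begin{equation}
10\le\XB(1)<13\ .
\label{window}
\end{equation}
By monotonicity, the lower bound extends to all $q\le1$ and the upper bound to all $q\ge1$.

These results exclude the configurations with $X=10^3$ described in Refs.~\cite{stars,mass}.
The two bounding functions used there are assigned separate proper masses $M_0^\pm$.
They are therefore upper and lower solutions of two different equations, and do not establish
that a solution obeying all three conditions~\eqref{bc} exists.

\section{Discussion and conclusions}

We have examined the exact static solutions of bootstrapped Newtonian gravity for $q_V=1$ and
any matter coupling $q_\rho\ge0$.
We found that
a) $M_0<M$ for all sources if and only if $q_\rho\ge11/24$;
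b) at fixed $M$ and $R$, the inner potential and the proper mass of the principal uniform
solution decrease strictly with $q_\rho$;
and c) the compactness is bounded for any equation of state, with uniform sources being
extremal among those of non-increasing density.

The Birkhoff-like property suggested in Ref.~\cite{mass} is thus confined to the exterior.
Inside, it holds only at Newtonian order, as Eq.~\eqref{Vsmall} shows.
Even for a fixed coupling and uniform density, $M$ and $R$ do not always determine the
potential or the proper mass.

The bound on $X$ arises because the pressure gravitates.
Indeed, Eq.~\eqref{qp} becomes empty for $q_p\to0$, so there is no conflict with the original
model~\cite{BootN}, in which $p$ does not source the potential.
Unlike in general relativity, the largest compactness is reached at finite central pressure,
and it can lie well beyond the formation of a horizon.
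The latter is defined by $2\,V(r_{\rm H})=-1$~\cite{stars}, and is located outside the source,
at $r_{\rm H}=6\,\gn M/(3\sqrt3-1)$, when $X\gtrsim0.7$.
Eq.~\eqref{window} therefore proves that bootstrapped black holes with regular static cores exist.
Such cores cannot be arbitrarily small, since Eq.~\eqref{universal} implies
$R>0.03\,r_{\rm H}$.
Applications that rely on the scaling of $M_0/M$ for $X\to\infty$ should be reconsidered accordingly.

We have not determined the precise values of $\XB$ and $X_*$, nor do we claim that the constant
in Eq.~\eqref{universal} is optimal.
The dynamical stability of the exact solutions also remains open.

\appendix

\section{Comparison method}
\label{A:comparison}

We prove the comparison principle of Section~\ref{S:coupling} by moving a family of solutions
until it first touches the given one, in the spirit of the sliding method~\cite{sliding}.
Bars denote quantities computed from $\bar V$.

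Since $M>0$ and $\bar\sigma$ is non-increasing, we have $\bar\sigma(0^+)>0$ and $\bar V'>0$ on $(0,R]$.
The potential can then serve as the independent variable.
With $D=r^2\sigma f/\sqrt w$, in agreement with Eq.~\eqref{DPE}, the solutions of
Eq.~\eqref{eqpsi} obey
\begin{equation}
\frac{\d\ln r}{\d V}=\frac1v\ ,\qquad
\frac{\d}{\d V}\left(\frac{w\,v^2}{2}\right)=w\,(D-v)\ ,\qquad
\lim_{V\to V_0}\frac{D}{V-V_0}=6\ .
\label{Vform}
\end{equation}
Let $r_c(V)$, $v_c(V)$ and $D_c(V)$, for $c\le V\le0$, describe the solution of
Eq.~\eqref{volterra} with $V_0=c$.
The functions $v_c$ and $D_c$ do not depend on the constant $\sigma$, are jointly continuous in
$(c,V)$, and vanish at $V=c$.
By the first of Eqs.~\eqref{Vform}, the ratio
\begin{equation}
\frac{\bar D}{D_c}=\frac{\bar\sigma}{\sigma}\left(\frac{\bar r}{r_c}\right)^2
\label{ratio}
\end{equation}
is non-increasing in $V$ on any interval where $v_c\le\bar v$.

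The set of $c\in(\bar V_0,V_R)$ for which $v_c<\bar v$ on all of $[c,V_R]$ is open, and contains
every $c$ close enough to $V_R$.
Let $(a,V_R)$ be the largest interval of this form that it contains.
On $[a,V_R]$ we then have $v_a\le\bar v$, so that
\begin{equation}
Z\equiv\frac w2\left(\bar v^2-v_a^2\right)\ge0\ ,\qquad
\frac{\d Z}{\d V}=w\left(\bar D-D_a\right)-\frac{2\,Z}{\bar v+v_a}\ .
\label{Z}
\end{equation}
We claim that there is a value $V_1$ at which $Z=0$ and the ratio~\eqref{ratio} is at most one.
If $a=\bar V_0$, we take $V_1=a$, where the ratio tends to one by Eq.~\eqref{Vform}.
If $a>\bar V_0$, maximality of the interval implies $Z(V_1)=0$ for some $V_1\in(a,V_R]$.
The left derivative of $Z$ cannot be positive there, and so $\bar D(V_1^-)\le D_a(V_1)$.

In both cases, the monotonicity of the ratio gives $\bar D\le D_a$ for $V>V_1$.
Eq.~\eqref{Z} then forces $Z=0$ on $[V_1,V_R]$.
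In particular $v_a(V_R)=\bar v(V_R)=v_{\rm out}(V_R)$, so the solution with $V_0=a$ is a uniform
source of compactness $X$.
It is the principal one, because $v_c(V_R)<v_{\rm out}(V_R)$ for $a<c<V_R$.
We fix $\sigma$ by requiring $r_a(V_R)=R$.
Then
\begin{equation}
\ln\frac{\bar r(V)}{r_a(V)}=\int_V^{V_R}\left(\frac1{v_a}-\frac1{\bar v}\right)\d\tilde V\ge0\ ,
\label{radii}
\end{equation}
which means that $V(r)\ge\bar V(r)$.
Moreover, $\bar D(V_R^-)\le D_a(V_R)$ gives $\bar\sigma(R^-)\le\sigma$.

Finally, let $\bar\sigma$ be strictly decreasing.
If we had $\bar\sigma(R^-)=\sigma$, the ratio~\eqref{ratio} would exceed one for $V<V_R$.
Integrating Eq.~\eqref{Z} backwards from $Z(V_R)=0$ would then give $Z<0$, which is impossible.
Hence $\bar\sigma(R^-)<\sigma$, and Eq.~\eqref{Z} shows that $Z>0$ just below $V_R$.
This makes the inequality~\eqref{radii} strict for $V<V_R$.
It also rules out $a=\bar V_0$, for which $Z$ would vanish identically.
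Therefore $V>\bar V$ on $[0,R)$.

\section{Estimates of the maximum compactness}
\label{A:estimates}

We set $q=1$ and begin with the lower bound in Eq.~\eqref{window}.
For $X=10$, consider
\begin{equation}
\bar V=V_R+\frac32\,\ln\frac{1+z}{1+z_R}\ ,\qquad z=z_R\,\frac{r^2}{R^2}\ .
\end{equation}
Since $r\bar V'=3z/(1+z)$, the conditions~\eqref{bc} hold for
\begin{equation}
1+z_R=\frac{3}{3-10/61^{1/3}}<6.53\ ,\qquad 15.4<w_R\equiv61^{2/3}<15.5\ .
\end{equation}
Along this potential, $15.4<w<15.5+6\ln6.53<27$.
With $\delta=6/w$, Eq.~\eqref{eqpsi} is satisfied for
\begin{equation}
\bar\sigma=e^{\bar V}\left[\triangle\bar V-\frac{2\,(\bar V')^2}{w}\right]
\propto\frac{3+(1-\delta)\,z}{\sqrt{1+z}}\ ,
\end{equation}
which is positive.
Using $\d\delta/\d z=\delta^2/(1+z)$, one finds that $\d\bar\sigma/\d z$ has the sign of
$z\,(1-2\delta)(1+\delta)-(1+2\delta)$.
Hence $\bar\sigma$ is non-increasing provided
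\begin{equation}
1+z\le2+\frac{16}{w-12}+\frac{2}{w+6}\ .
\label{cond}
\end{equation}
To check this, write $1+z=6\,\kappa\,e^{(16-w)/6}$, where
\begin{equation}
\kappa=\frac{1+z_R}{6}\,e^{(w_R-16)/6}<\frac{6.53}{6}\,e^{-1/12}<1.002\ .
\end{equation}
For $w>12$, the function $e^{(w-16)/6}\,[2+16/(w-12)]$ takes its minimum value $6$ at $w=16$.
It follows that $(1+z)/\kappa\le2+16/(w-12)$.
The remainder obeys $(1+z)(1-1/\kappa)<0.014<2/(w+6)$, which proves Eq.~\eqref{cond}.
The comparison principle now provides a uniform source with $X=10$.

For the upper bound, suppose that a uniform source has $X\ge13$.
Then $w\ge79^{2/3}>18.4$ inside and $v(R)\ge13/79^{1/3}>3$.
For $q=1$ and uniform density,
\begin{equation}
\dot v=D-v+\frac{2\,v^2}{w}\ ,\qquad\dot D=D\,(2-v)\ .
\end{equation}
The polynomial $k(v)=3\,v-3\,v^2/5-v^3/60$ is increasing on $[0,2]$.
Wherever $v\le2$, the difference $J=D-k(v)$ therefore satisfies
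\begin{equation}
\dot J\le\left(-1+\frac v5+\frac{v^2}{20}\right)J-\frac{v^3}{300}-\frac{v^4}{30}-\frac{v^5}{1200}\ .
\end{equation}
A maximal interval on which $v<2$ begins either at the centre or at a point with $v=2$ and
$\dot v\le0$, where $D<2<k(2)$.
In both cases, an integrating factor like that in Eq.~\eqref{factor} gives $J\le0$ on the interval.

Let $r_1$ be the last radius at which $v=2$.
If $D(r_1)>2$, then $\dot v(r_1)>0$ and $r_1$ is the end of one of these intervals.
Thus $D(r_1)\le k(2)=52/15$ in any case.
Define
\begin{equation}
y=v-2\ ,\qquad s=\max(D-2,0)\ ,\qquad Q=y^2+\frac49\,s^2\ .
\end{equation}
The function $Q$ is continuously differentiable and $Q(r_1)<1<Q(R)$.
At the first radius beyond $r_1$ where $Q=1$, we must have $\dot Q\ge0$, $0<y\le1$ and
\begin{equation}
v-\frac{2\,v^2}{w}\ge v-\frac{v^2}{9.2}\ge2.02-\frac{1-y}{2}\ge2.02-\frac29\,s^2\ .
\end{equation}
The second inequality holds at $y=0$ and $y=1$, and in between by concavity.
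The third follows from $1-y\le1-y^2=4s^2/9$.
Hence $\dot v\le s+2s^2/9-1/50$ and
\begin{equation}
\dot Q=2\,y\left[\dot v-\frac49\,s\,(s+2)\right]
\le2\,y\left(\frac s9-\frac{2\,s^2}{9}-\frac1{50}\right)
\le2\,y\left(\frac1{72}-\frac1{50}\right)<0\ .
\end{equation}
This contradiction shows that $\XB(1)<13$.

\section{Large central pressure}
\label{A:spiral}

Oscillating families of solutions are familiar from the Gelfand problem~\cite{JL} and its
generalisations~\cite{miyamoto}.
We give a direct argument suited to the present matching conditions.
For constant $\sigma$, Eq.~\eqref{eqpsi} becomes
\begin{equation}
\frac{\d v}{\d V}=\frac Dv-1+\frac{2\,v}{w}\ ,\qquad
\frac{\d D}{\d V}=D\left(\frac2v-1+\frac4w-\frac{4\,q}{g}\right).
\label{flow}
\end{equation}
The terms containing $w$ and $g$ vanish for $V\to-\infty$.
The limiting system describes the isothermal sphere $\triangle\theta=e^{-\theta}$, with
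$v=r\theta'$ and $D=r^2e^{-\theta}$.
It has a fixed point at $(v,D)=(2,2)$, with eigenvalues $\lambda=(-1+i\sqrt7)/4$ and its complex
conjugate.
We shall use the classical result that the solution with $\theta(0)=\theta'(0)=0$ tends to this
point for $r\to\infty$ (see Chapter~IV of Ref.~\cite{chandra}).

Choose a complex coordinate $\zeta$, linear in $v-2$ and $D-2$, in which the linearised limiting
system is multiplication by $\lambda$.
Eq.~\eqref{flow} then reads $\d\zeta/\d V=\lambda\,\zeta+n(\zeta,V)$, where $n(0,V)\to0$ for
$V\to-\infty$.
We can fix a small disc $B=\{|\zeta|\le\epsilon\}$, on which $v$ and $D$ are positive, and a value
$V_1<0$ with the following properties.
For $\zeta\in B$ and $V\le V_1$, the function $n$ has Lipschitz constant at most $1/8$ in $\zeta$,
while $|n(0,V)|<\epsilon/8$ and $v<v_{\rm out}(V)$.
In this region, any solution $\zeta$ and the difference $\Delta$ of any two distinct solutions satisfy
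\begin{equation}
\frac{\d|\zeta|}{\d V}\le-\frac{|\zeta|}{8}+|n(0,V)|\ ,\qquad
\left|\frac{\d\ln\Delta}{\d V}-\lambda\right|\le\frac18\ .
\label{contract}
\end{equation}
Solutions therefore remain in $B$ up to $V=V_1$ and approach each other exponentially.
Those starting from $\zeta=0$ at $V=-j$ converge, for $j\to\infty$, to a solution $\zeta_*$ which
lies in $B$ for all $V\le V_1$.
The first inequality also shows that $\zeta_*\to0$ for $V\to-\infty$.

Now let $\zeta_c$ be the regular solution with $V_0=c$.
In suitable units of length, $\theta=V-c$ obeys
\begin{equation}
\left(r^2\sqrt\alpha\;\theta'\right)'=r^2\,\frac{\beta}{\sqrt\alpha}\,e^{-\theta}\ ,\qquad
\alpha=1-\frac{4\,\theta}{1-4\,c}\ ,\qquad
\beta=1-\frac{4\,q\,\theta}{1-4\,q\,c}\ ,
\end{equation}
with $\theta(0)=\theta'(0)=0$.
By continuous dependence on the parameters, $\zeta_c(c+L)$ tends for $c\to-\infty$ to the
isothermal value $\zeta_{\rm iso}$ at $\theta=L$, for any fixed $L>0$.
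We choose $L$ so large that $\zeta_{\rm iso}$ lies in the interior of $B$.
It is not zero, because a fixed point cannot be reached at finite $\theta$.
The difference $\Delta_c=\zeta_c-\zeta_*$, evaluated at $V=c+L$, thus has a non-zero limit.
Integrating the second of Eqs.~\eqref{contract} from $c+L$ to $V_1$, we obtain
\begin{equation}
|\Delta_c(V_1)|\to0\ ,\qquad\arg\Delta_c(V_1)\to+\infty\qquad\text{for }c\to-\infty\ ,
\label{spiral}
\end{equation}
where the argument is continuous in $c$.
In other words, $\zeta_c(V_1)$ spirals into $\zeta_*(V_1)$.

It remains to follow these solutions to the surface.
At $V=V_1$ they have $(r\psi)'=\sqrt w\,(v-v_{\rm out})<0$.
By the argument below Eq.~\eqref{volterra}, each of them crosses $v=v_{\rm out}(V)$ exactly once,
transversally and from below.
Let $V_*<0$ be the crossing value for $\zeta_*$, and $X_*>0$ the corresponding compactness.
Transversality and Eq.~\eqref{spiral} give $X(c)\to X_*$.

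The flow of Eq.~\eqref{flow} from $V_1$ to $V_*$ is a local diffeomorphism.
Hence $F=v(V_*)-v_{\rm out}(V_*)$ is a smooth function of the data at $V_1$, which vanishes at
$\zeta_*(V_1)$ with non-zero gradient.
It must then take both signs infinitely often along the spiral~\eqref{spiral}.
If $F>0$, the surface has already been crossed at $V_*$, so that $V_R<V_*$ and $X>X_*$.
Likewise, $F<0$ implies $X<X_*$.
Therefore $X(c)-X_*$ changes sign infinitely many times.

\begin{thebibliography}{99}

\bibitem{buchdahl}
H.~A.~Buchdahl, Phys.\ Rev.\ {\bf 116} (1959) 1027.

\bibitem{corp}
R.~Casadio, A.~Giugno, A.~Giusti and M.~Lenzi,
Phys.\ Rev.\ D {\bf 96} (2017) 044010 [arXiv:1702.05918].

\bibitem{BootN}
R.~Casadio, M.~Lenzi and O.~Micu,
Phys.\ Rev.\ D {\bf 98} (2018) 104016 [arXiv:1806.07639].

\bibitem{stars}
R.~Casadio, M.~Lenzi and O.~Micu,
Eur.\ Phys.\ J.\ C {\bf 79} (2019) 894 [arXiv:1904.06752].

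\bibitem{mass}
R.~Casadio, O.~Micu and J.~Mureika,
Mod.\ Phys.\ Lett.\ A {\bf 35} (2020) 2050172 [arXiv:1910.03243].

\bibitem{quantum}
R.~Casadio and I.~Kuntz,
Eur.\ Phys.\ J.\ C {\bf 80} (2020) 581 [arXiv:2003.03579].

\bibitem{canonical}
R.~Casadio, I.~Kuntz and O.~Micu,
``Approximating compact objects in bootstrapped Newtonian gravity: use of the canonical potential,''
Eur.\ Phys.\ J.\ C {\bf 82} (2022) [arXiv:2205.04926].

\bibitem{poly}
R.~Casadio and O.~Micu,
Phys.\ Rev.\ D {\bf 102} (2020) 104058 [arXiv:2005.09378].

\bibitem{stability}
O.~Micu, ``Dynamical stability of bootstrapped Newtonian stars,''
Eur.\ Phys.\ J.\ Plus {\bf 140} (2025) [arXiv:2402.15323].

\bibitem{tov}
R.~Casadio and O.~Micu,
Eur.\ Phys.\ J.\ C {\bf 85} (2025) 421 [arXiv:2501.04632].

\bibitem{chandra}
S.~Chandrasekhar, {\em An Introduction to the Study of Stellar Structure}
(University of Chicago Press, Chicago, 1939).

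\bibitem{bondi}
H.~Bondi, Proc.\ Roy.\ Soc.\ Lond.\ A {\bf 282} (1964) 303.

\bibitem{stalker}
P.~Karageorgis and J.~G.~Stalker,
Class.\ Quant.\ Grav.\ {\bf 25} (2008) 195021 [arXiv:0707.3632].

\bibitem{sliding}
H.~Berestycki and L.~Nirenberg, Bol.\ Soc.\ Brasil.\ Mat.\ {\bf 22} (1991) 1.

\bibitem{JL}
D.~D.~Joseph and T.~S.~Lundgren, Arch.\ Rational Mech.\ Anal.\ {\bf 49} (1973) 241.

\bibitem{miyamoto}
Y.~Miyamoto, J.\ Differential Equations {\bf 264} (2018) 2684 [arXiv:1912.11231].

\end{thebibliography}
\end{document}
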